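\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bA}{\mathbf A}
\newcommand{\uG}{\underline{\mathbf G}}
\newcommand{\uR}{\underline{R}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
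\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kb}{\bar k}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Change of groups in higher equivariant K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary homomorphism $H\to G$ of linear algebraic groups over a perfect
field, we construct an Eilenberg--Moore spectral sequence which computes the
$H$-equivariant G-theory of a $G$-space from its $G$-equivariant G-theory with
coefficients in separable algebras. We show that it has at most
$\operatorname{rank}(G)+1$ non-zero columns and that it degenerates for all smooth
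proper spaces. We then determine the groups $G$ for which the coefficients can be
omitted, so that the $E^2$-terms are Tor groups over the representation ring. For
the split reductive groups among these, we characterize the spaces for which all
the higher Tor groups vanish.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The equivariant K-theory of a variety is often easiest to compute for the largest
group that acts on it. For instance, a toric variety has finitely many orbits under
its dense torus $T$, whereas the toric stacks attached to it are quotients by
smaller groups. One therefore wants to recover the K-theory of $[X/H]$ from that of
$[X/G]$, given a homomorphism $H\to G$. In topology this is done by the spectral
sequence of Hodgkin \cite{Hod}, \cite{McL}, provided that $G$ is connected and
$\pi_1(G)$ is torsion-free.

Two algebraic versions are known. Merkurjev \cite{Mer} treated the case where $H$ is
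trivial and $G$ is split reductive with torsion-free fundamental group. He showed
that his spectral sequence degenerates for smooth projective $X$. Joshua and Krishna
\cite[Theorem~1.1]{JK} treated the case where $H$ is diagonalizable and $G=T$ is a
split torus. They obtained a spectral sequence
\begin{equation}\label{eqn:JK}
\Tor^{R(T)}_s\big(R(H),\bG_t([X/T])\big)\Rightarrow \bG_{s+t}([X/H]),
\end{equation}
and proved that it degenerates when $X$ is a smooth toric variety and
$\bK_0([X/T])$ is projective over $R(T)$.

More is known about degeneration when $G$ is a split torus. For trivial $H$, Vezzosi
and Vistoli \cite[Theorem~5.19]{VV} proved it for smooth varieties with enough
limits over a perfect field, and Baggio \cite{Bag} found all the smooth toric
varieties for which it holds. The torus equivariant K-theory of smooth projective
varieties is described in \cite{Kr} and \cite{TV} by means of the
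Bia{\l}ynicki-Birula decomposition. A K\"unneth equivalence over a split torus for
certain stacks of quiver representations was recently proved in \cite{ZZ}.

Our goal is to remove the restrictions on both groups. The formula \eqref{eqn:JK}
becomes false when $T$ is replaced by $PGL_2$, by a non-split torus or by a
disconnected group. We show that one modification repairs all these failures: the
representation ring has to be replaced by a ring with several objects, formed from
the separable algebras on which $G$ acts. We also find exactly when the modification
is unnecessary.

\subsection{Overview of the main results}
Let $k$ be a field with algebraic closure $\kb$. A {\sl group} is an affine group
scheme of finite type over $k$, and a {\sl linear algebraic group} is a smooth group.
Its rank is the dimension of a maximal torus. A {\sl $G$-space} is a separated
algebraic space of finite type over $k$ with a $G$-action. We write $\bG$ for the
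K-theory spectrum of coherent sheaves, and also $\bK$ when the stack is smooth.

A {\sl separable $G$-algebra} is a finite-dimensional separable $k$-algebra on which
$G$ acts by automorphisms. These are the objects of an additive category $\sA(G)$,
in which $\Hom(A',A)$ is the Grothendieck group of finite-dimensional equivariant
$(A,A')$-bimodules and composition is the tensor product. The endomorphism ring of
the object $k$ is $R(G)$. A left (right) $\sA(G)$-module is a covariant
(contravariant) additive functor to abelian groups. A $G$-space $X$ and a
homomorphism $H\to G$ define a left and a right module
\begin{align*}
\uG_t([X/G])&\colon A\longmapsto
K_t(\text{$G$-equivariant coherent left $A\otimes\sO_X$-modules}),\\
\uR(H)&\colon A\longmapsto
K_0(\text{finite-dimensional $H$-equivariant right $A$-modules}).
\end{align*}
Their values at $k$ are $\bG_t([X/G])$ and $R(H)$.

\begin{thm}\label{thm:main-1}
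Let $k$ be perfect, let $G$ be a linear algebraic group and let $\phi\colon H\to G$
be any homomorphism of groups. For every $G$-space $X$ there is a first quadrant
spectral sequence
\begin{equation}\label{eqn:main}
E^2_{s,t}=\Tor^{\sA(G)}_s\big(\uR(H),\uG_t([X/G])\big)\Rightarrow\bG_{s+t}([X/H])
\end{equation}
with the following properties.
\begin{enumerate}
\item $E^2_{s,t}=0$ for $s>\operatorname{rank}(G)$.
\item If $X$ is smooth and proper, then $E^2_{s,t}=0$ for $s>0$, so that
\[
\uR(H)\otimes_{\sA(G)}\uG_*([X/G])\xrightarrow{\ \cong\ }\bK_*([X/H]).
\]
\end{enumerate}
\end{thm}

The groups need not be connected, reductive or split, $H$ need not be smooth, and no
prime is inverted. In particular the theorem applies to toric stacks under arbitrary
tori. The bound in (1) is sharp, and neither the perfectness of $k$ nor the
smoothness of $G$ can be dropped (Remark~\ref{remk:sharp}).

Our second result says when the single object $k$ of $\sA(G)$ suffices. Recall that
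a pure inner form of a group $S$ is the automorphism group of an $S$-torsor over
$k$. We call $G$ a {\sl Hodgkin group} if it is an extension of a pure inner form of
a split connected reductive group with torsion-free fundamental group by a smooth
connected unipotent group. If $k$ is imperfect we require the unipotent group to be
trivial.

\begin{thm}\label{thm:main-2}
$(1)$ Let $k$ be any field, $G$ a Hodgkin group and $\phi\colon H\to G$ a
homomorphism. Assume that the simple $H$-modules are absolutely simple. Then
\[
\bK(BH)\wedge^L_{\bK(BG)}\bG([X/G])\longrightarrow\bG([X/H])
\]
is a weak equivalence for every $G$-space $X$, and there is a spectral sequence
\begin{equation}\label{eqn:main-2}
E^2_{s,t}=\Tor_s^{R(G)}\big(R(H),\bG_t([X/G])\big)\Rightarrow\bG_{s+t}([X/H]).
\end{equation}
If $X$ is smooth and proper, then $E^2_{s,t}=0$ for $s>0$ and there is a ring
isomorphism $R(H)\otimes_{R(G)}\bK_*([X/G])\cong\bK_*([X/H])$.

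$(2)$ Conversely, let $k$ be perfect and let $G$ be a linear algebraic group. If the
map $\Z\otimes_{R(G)}\bG_0([X/G])\to\bG_0(X)$ is bijective for all $X$, then $G$ is a
Hodgkin group. If moreover $R(H)\otimes_{R(G)}\bG_0([X/G])\to\bG_0([X/H])$ is onto
for all $X$, then the simple $H$-modules are absolutely simple.
\end{thm}

Part (1) contains the spectral sequences of Merkurjev and of Joshua--Krishna. Part (2)
should be compared with Merkurjev's description in \cite{Mer} of the connected
reductive groups for which $\bG_0([X/G])\to\bG_0(X)$ is always onto.

The last result replaces the sufficient condition for degeneration in
\cite[Theorem~1.1]{JK} by a criterion which applies to all spaces.

\begin{thm}\label{thm:main-3}
Let $G$ be a split connected reductive group with torsion-free fundamental group
over any field, and let $T$ be a split maximal torus. The following are equivalent
for a $G$-space $X$.
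\begin{enumerate}
\item[(a)] For every $\phi$, the groups $E^2_{s,t}$ in \eqref{eqn:main-2} vanish for
$s>0$.
\item[(b)] The map $\bG_*([X/T])\to\bG_*([X/D])$ is onto for every closed subgroup
scheme $D\subseteq T$.
\item[(c)] Each $R(G)$-module $\bG_t([X/G])$ has flat dimension at most one and
becomes flat after tensoring with $\Q$.
\end{enumerate}
\end{thm}

The idea of using separable algebras as coefficients comes from the work of Panin
\cite{Pan} on twisted flag varieties and of Merkurjev and Panin \cite{MP} on tori.
From \cite{JK} we take the method of proving an equivalence of module spectra by
localization.

The paper is organized as follows. In \S\ref{sec:twisted} we set up G-theory with
coefficients and treat homomorphisms with open image. Flag varieties and torsors
under tori are studied in \S\ref{sec:flag}. In \S\ref{sec:Kunneth} we use them to
resolve the diagonal of $BG$ and obtain a K\"unneth formula.
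Theorem~\ref{thm:main-1} is proved in \S\ref{sec:SS}, and Theorems~\ref{thm:main-2}
and~\ref{thm:main-3} in \S\ref{sec:RG}.

\section{G-theory with coefficients in separable algebras}\label{sec:twisted}

Throughout, $G$ is a linear algebraic group and $\sA=\sA(G)$. Stacks are algebraic,
of finite type over $k$, with affine diagonal.

\subsection{Twisted stacks}
A {\sl twisted stack over $BG$} is a stack with a morphism to $BG$ and a sheaf of
separable algebras $\Lambda$, locally free of finite rank. For such an object $\fX$,
let $\Coh(\fX)$ be the category of coherent left $\Lambda$-modules and $\bG(\fX)$ its
K-theory. An ordinary stack has $\Lambda=\sO$, and we identify $A\in\sA$ with
$(BG,A)$. We write $\fY*\fX$ for the fibre product over $BG$, with the tensor product
of the two algebras. For example,
\[
BH*[X/G]=[X/H],\qquad \uR(H)(A)=\bG_0(BH*A^{\op}).
\]
We put $\uG_t(\fX)(A)=\bG_t(A*\fX)$. The external product
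\[
\boxtimes_A\colon\Coh(\fY*A^{\op})\times\Coh(A*\fX)\to\Coh(\fY*\fX)
\]
is biexact, because after pull-back along $\Spec k\to BG$ it is a tensor product over
the semisimple ring $A$.

We may compute $\bG$ from the stable $\infty$-category of bounded complexes with
coherent cohomology \cite{Bar}, and K-theory is lax monoidal \cite{BGT}. The external
products therefore define a connective spectral category $\bA$ with
$\Map(A',A)=\bG(A*A'^{\op})$ and $\pi_0\bA=\sA$. They also define maps
\begin{align}
\bG(\fY*(-)^{\op})\wedge^L_{\bA}\bG(-*\fX)&\longrightarrow\bG(\fY*\fX),
\label{eqn:Kun}\\
\bG(\fY)\wedge^L_{\bK(BG)}\bG(\fX)&\longrightarrow\bG(\fY*\fX).\label{eqn:Kun0}
\end{align}

\begin{defn}
We say that $\fY$ is {\sl cellular} (resp.\ {\sl strictly cellular}) if
\eqref{eqn:Kun} (resp.\ \eqref{eqn:Kun0}) is a weak equivalence for all $\fX$.
\end{defn}

Since all these spectra are connective, a cellular $\fY$ satisfies
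\begin{equation}\label{eqn:edge}
\bG_0(\fY*(-)^{\op})\otimes_{\sA}\uG_0(\fX)\xrightarrow{\ \cong\ }\bG_0(\fY*\fX).
\end{equation}

To check cellularity we fix $\fX$ and adjoin to $\bA$ an object $x$, with
$\Map(x,A)=\bG(A*\fX)$, $\Map(A,x)=0$ and $\Map(x,x)=\bK(k)$. Each $\fY$ gives a right
module $h_\fY$ over the enlarged category, with
\[
h_\fY(A)=\bG(\fY*A^{\op}),\qquad h_\fY(x)=\bG(\fY*\fX).
\]
The maps \eqref{eqn:Kun} and \eqref{eqn:Kun0} make sense for any right module. The
modules for which one of them is an equivalence form a triangulated subcategory,
closed under sums and retracts. For \eqref{eqn:Kun} this subcategory contains all the
representable modules $h_A$, and for \eqref{eqn:Kun0} it contains $h_k$.

For a linear algebraic group $J$, let $\sK(J)$ be the category of equivariant
correspondences ({\sl cf.} \cite{Pan}, \cite{MP}). Its objects are the pairs $(Z,C)$ of
a smooth proper $J$-space and a separable $J$-algebra. The morphisms from $(Z',C')$ to
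$(Z,C)$ form the group $\bG_0([Z\times Z'/J],C\otimes C'^{\op})$, and they are composed
by convolution. The identity of $Z=(Z,k)$ is the class $[\sO_\Delta]$ of the diagonal.

By an {\sl affine bundle} we mean a torsor under a vector bundle. A {\sl flag bundle}
is the scheme of Borel subgroups of a reductive group scheme.

\begin{lem}\label{lem:formal}
Let $\fY$ be a twisted stack over $BG$.
\begin{enumerate}
\item A closed substack $\fY'$ gives a cofibre sequence
$h_{\fY'}\to h_\fY\to h_{\fY\setminus\fY'}$.
\item If $\fY'\to\fY$ is an affine bundle, then $h_\fY\simeq h_{\fY'}$.
\item If $p\colon\fY'\to\fY$ is a flag bundle, or a gerbe banded by a finite group
scheme of multiplicative type, then $h_\fY$ is a retract of $h_{\fY'}$.
\item Given a morphism $\fY\to BJ$, the modules of $\fY\times_{BJ}([Z/J],C)$ define a
functor from $\sK(J)$ to the homotopy category of modules.
\end{enumerate}
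\end{lem}
\begin{proof}
Flat pull-back, proper push-forward and the tensor product with a perfect complex
commute with external products, by base change and the projection formula. So they
induce maps of modules. Then (1) and (2) are localization and homotopy invariance,
applied at each object (see \cite{Th1}, \cite{Kh}; the coefficient algebra plays no
role in the proofs). In (3), $Rp_*$ preserves bounded coherent complexes and
$Rp_*p^*$ is the identity. In (4), a kernel is perfect over $\sO$ since
$[Z\times Z'/J]$ is smooth, so its integral transform is a map of modules. By the
additivity theorem this map depends only on the class of the kernel.
\end{proof}

\subsection{Homomorphisms with open image}

\begin{defn}
A twisted stack over $BG$ is {\sl elementary} if over $\kb$ its underlying stack is a
finite disjoint union of stacks $BL$, each mapping to $BG_{\kb}$ by a homomorphism
$L\to G_{\kb}$ with open image.
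\end{defn}

The following lemma is a form of Clifford theory.

\begin{lem}\label{lem:Clifford}
Let $k$ be perfect and let $\fY$ be elementary. There are algebras $A_i\in\sA$ and
sheaves $E_i\in\Coh(\fY*A_i^{\op})$ such that, for every $\fX$, the functors
$E_i\boxtimes_{A_i}-$ induce a weak equivalence
\[
\textstyle\bigoplus_i\bG(A_i*\fX)\xrightarrow{\ \simeq\ }\bG(\fY*\fX).
\]
Consequently $h_\fY\simeq\bigoplus_ih_{A_i}$ and $\fY$ is cellular. The $\sA$-module
$\bG_0(\fY*(-)^{\op})$ is projective, and
$\bG_0(\fY*(-)^{\op})\otimes_\sA\uG_t(\fX)\cong\bG_t(\fY*\fX)$ for all $t$.
\end{lem}
\begin{proof}
Let $f$ denote the map $\fY\to BG$ and its base changes. Let $F$ be its fibre over
$\Spec\kb$. This is a finite disjoint union of stacks $BN$, where
$N=\ker(L\to G_{\kb})$. The objects of $\Coh(\fY)$ and of $\sC=\Coh(F,\Lambda|_F)$ have
finite length. We make two observations.

First, if $E\in\Coh(\fY)$ is simple, then $E|_F$ is semisimple. Indeed, $E_{\kb}$ is
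semisimple because its socle descends to $k$. Consider a simple summand, which lives
on some $BL$. The socle of its restriction to $(BN,\Lambda)$ is stable under $L(\kb)$,
hence under $L_{\rm red}$, and it is stable under $N$. Since $L/N$ is smooth, we have
$L=N\cdot L_{\rm red}$. So this socle is the whole summand.

Second, every simple object of $\sC$ occurs in some $E|_F$. Such an object lives on
one component $BN$ and is a quotient of $\Lambda\otimes V$ for an $N$-module $V$. As
$N$ is closed in $L$, the module $V$ is a subquotient of an $L$-module $V'$. The sheaf
$\Lambda\otimes V'$ on $\fY_{\kb}$ is defined over a finite separable extension of $k$.
It is therefore a summand of the base change of a sheaf on $\fY$.

If $E,E'$ are simple and $\Hom_\sC(E|_F,E'|_F)\ne0$, the evaluation map
$E\otimes f^*f_*\mathcal Hom_\Lambda(E,E')\to E'$ is non-zero and hence onto. It
follows that $E|_F$ and $E'|_F$ have either the same or disjoint sets of simple
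constituents. We can thus choose simple objects $E_i$ so that each simple object of
$\sC$ occurs in exactly one $E_i|_F$. Put
$A_i=f_*\mathcal End_\Lambda(E_i)^{\op}$. This $G$-algebra is separable, because
$A_i\otimes\kb=\End_\sC(E_i|_F)^{\op}$ is a product of matrix algebras.

The functor
\[
\textstyle\bigoplus_i\Coh(A_i*\fX)\to\Coh(\fY*\fX),\qquad
(M_i)\mapsto\bigoplus_iE_i\boxtimes_{A_i}M_i,
\]
has the right adjoint $\sF\mapsto(f_*\mathcal Hom_\Lambda(E_i,\sF))_i$. Both commute
with flat base change on $\fX$. Choose a faithfully flat map $\Spec R\to\fX$, with $R$
of finite type over $\kb$, whose composite to $BG$ factors through $\Spec\kb$. A
coherent sheaf $\sF$ on $F\times\Spec R$ is a union of objects of $\sC$, with an action
of $R$. The unit of the adjunction is an isomorphism, and the counit is the inclusion
of the $\sC$-socle of $\sF$. As $\sF$ is noetherian, only finitely many $i$ contribute
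and the socle filtration is finite. So our functor is fully faithful, its image is
closed under subobjects and quotients, and every sheaf has a finite filtration with
quotients in the image. D\'evissage gives the equivalence. The other assertions
follow by applying it to $\fX$ and to all $A^{\op}$.
\end{proof}

\section{Flag varieties and torsors under tori}\label{sec:flag}

In this section $k$ is arbitrary.

\subsection{The diagonal of the flag variety}
Let $S$ be a pinned split connected reductive group with torsion-free fundamental
group. Denote its maximal torus, character lattice, simple roots, Weyl group and flag
variety by $T$, $M$, $\Pi$, $W$ and $\sB$. We can choose $\omega_\alpha\in M$ with
$\langle\omega_\alpha,\beta^\vee\rangle=\delta_{\alpha\beta}$ for
$\alpha,\beta\in\Pi$. Let $\Theta$ be a finite group of pinned automorphisms which
permutes the $\omega_\alpha$. The group $J=S\rtimes\Theta$ acts on $\sB$, and through
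$\Theta$ on the finite set $W$.

For trivial $\Theta$ the next result is known; see \cite{St}, \cite[\S1]{KL},
\cite{Pan} and \cite[Proposition~4.1]{Mer}. We need it for all $\Theta$, whose order
may be divisible by the characteristic. The proof uses Steinberg's weights and a
triangularity argument that goes back to Hulsurkar \cite{Hul}.

\begin{prop}\label{prop:flag}
The objects $\sB$ and $W$ of $\sK(J)$ are isomorphic.
\end{prop}
\begin{proof}
For $w\in W$ let $\Pi_w=\{\alpha\in\Pi\mid w^{-1}\alpha<0\}$. Put
\[
\rho=\sum_{\alpha\in\Pi}\omega_\alpha,\quad
\rho_w=\sum_{\alpha\in\Pi_w}\omega_\alpha,\quad
e_w=w^{-1}\rho_w,\quad f_w=w^{-1}(\rho-\rho_w),
\]
and $\hgt(\lambda)=\sum_{\beta>0}\langle\lambda,\beta^\vee\rangle$. We order the pairs
$\nu(w)=(\hgt\rho_w,-\ell(w))$ lexicographically. We claim that
\begin{equation}\label{eqn:triang}
\text{if $e_w+f_v$ is regular, then $w=v$ or $\nu(w)>\nu(v)$.}
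\end{equation}
Choose $u\in W$ such that $\mu=u(e_w+f_v)$ is strictly dominant. A dominant weight has
larger height than all its other $W$-conjugates. Hence
\[
\hgt\rho\le\hgt\mu\le\hgt\rho_w+\hgt(\rho-\rho_v),
\]
and so $\hgt\rho_w\ge\hgt\rho_v$. Suppose that equality holds. Then $uw^{-1}$ fixes
$\rho_w$, $uv^{-1}$ fixes $\rho-\rho_v$, and $\mu=\rho+\rho_w-\rho_v$ pairs to $1$ with
every simple coroot. Thus $\Pi_w=\Pi_v=:I$ and $u\in W_{\Pi\setminus I}\,w\cap W_Iv$.
Now $w$ is the unique shortest element of the first coset, and $v$ is the unique
longest element of the second. So $\ell(w)\le\ell(u)\le\ell(v)$, and $\ell(w)=\ell(v)$
forces $w=u=v$. This proves the claim.

Let $\sL(\lambda)$ be the line bundle on $\sB$ of weight $\lambda$, normalized to have
sections when $\lambda$ is dominant. It is equivariant for the stabilizer of $\lambda$
in $J$. Define $a\colon W\to\sB$ by the kernel $\sL(e_w)$ over $w$, and
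$b\colon\sB\to W$ by the kernel $\sL(f_v-\rho)$ over $v$. The entry of $ba$ at $(w,v)$
is the Euler characteristic of $\sL(e_w+f_v-\rho)$, taken in the representation ring
of the stabilizer of $(w,v)$.

In characteristic zero, Bott's theorem \cite[II.5.5]{Jan} shows that this entry is
zero if $e_w+f_v$ is singular, and is plus or minus a character if $w=v$. The same
holds in characteristic $p$. Indeed, everything is defined over $\Z$, and in the
universal coefficient theorem a finite module $P$ contributes $[P/p]-[P[p]]=0$. By
\eqref{eqn:triang}, $ba$ is triangular with respect to the $J$-invariant function
$\nu$, with units on the diagonal. So it is invertible, and after modifying $b$ we may
assume that $ba=1$.

It remains to show that $ab=1$. Let $N=T\rtimes\Theta$. As $J/N$ is a tower of affine
bundles over $\sB$, restriction from $J$ to $N$ is injective on $\bG_0$. So we may work
in $\sK(N)$. Let $c\colon W\to\sB$ be given by the structure sheaves of the Schubert
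varieties. The union of the Schubert cells of dimension $n$ is an $N$-equivariant
tower of affine bundles over $\{w\mid\ell(w)=n\}$, as one sees by filtering the root
groups by height. Localization and homotopy invariance now show that composition
with $c$ maps $\Hom(\sB,W)$ onto $\Hom(\sB,\sB)$. Choose $d$ with $cd=1$. Then
$(bc)(da)=1$ in $\End(W)$.

The ring $\End(W)$ is the Grothendieck group of finitely supported
$\Theta$-equivariant $k$-vector bundles on the set $M\times W\times W$. For each
$\theta\in\Theta$ of order invertible in $k$, the Brauer character at $\theta$ is a ring
homomorphism from $\End(W)$ to the ring of $W^\theta\times W^\theta$ matrices over
$\mathbb C[M^\theta]$. These homomorphisms are jointly injective. Hence one-sided
inverses in $\End(W)$ are two-sided, and $dabc=1$. Finally
$ab=c(dabc)d=cd=1$.
\end{proof}

\subsection{Torsors under tori}\label{subsec:tori}
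Let $S$ be any connected reductive group, $\sB$ its variety of Borel subgroups and
$T_S$ its abstract Cartan torus. The map
\[
S\times\sB\to\sB\times\sB,\qquad(w,B)\mapsto(B,wBw^{-1}),
\]
is a torsor under the tautological Borel group scheme of the first factor. Let
$\sT_S$ be the quotient of $S\times\sB$ by the unipotent radical of this group scheme.
We obtain maps
\begin{equation}\label{eqn:horo}
S\longleftarrow S\times\sB\longrightarrow\sT_S\longrightarrow\sB\times\sB .
\end{equation}
They are equivariant for $S\rtimes\Aut(S)$. Here $(s,\gamma)$ sends $(w,B)$ to
$(s\gamma(w),\gamma(B))$, and sends $(B,B')$ to $(\gamma(B),s\gamma(B')s^{-1})$. The
first map is a flag bundle and the third is a $T_S$-torsor. The second is an
equivariant tower of affine bundles. This is because the unipotent radical of a Borel
group scheme has a characteristic filtration whose quotients are vector bundles, on
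which automorphisms act linearly \cite[XXVI, 2.1]{SGA3}.

\begin{lem}\label{lem:torus}
Let $L$ be a group and $\Omega$ a finite \'etale $L$-scheme. Let $\fY$ be a stack over
$BG$ with a map to $BL$, and write $\fY_\Omega=\fY\times_{BL}[\Omega/L]$. Let
$\fY'\to\fY$ be a torsor under the Weil restriction of $\Gm$ along
$\fY_\Omega\to\fY$. Then $h_{\fY'}$ lies in the triangulated subcategory generated by
the modules $h_{\fY_{\Omega'}}$, for finite \'etale $L$-schemes $\Omega'$. For a torsor
under $\Gm^n$, it lies in the one generated by $h_\fY$.
\end{lem}
\begin{proof}
We treat more generally the Weil restriction along
$\pi\colon\fY_\Omega\to\fY_{\Omega_0}$, where $\Omega\to\Omega_0$ is a map of finite
\'etale $L$-schemes of degree $n$. We use induction on $n$. The torsor corresponds to a
line bundle $\sL$ on $\fY_\Omega$. It is the locus of nowhere vanishing sections in the
vector bundle $\pi_*\sL$. The complement is stratified by the number $j<n$ of points of
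the fibre of $\pi$ at which a section does not vanish. The $j$-th stratum is a torsor
of the same kind and of degree $j$, with $\Omega_0$ replaced by the scheme of
$j$-element subsets of the fibres of $\Omega\to\Omega_0$. We conclude by
Lemma~\ref{lem:formal}(1) and (2). For $\Gm^n$ all the covers which occur are trivial.
\end{proof}

\section{A K\"unneth formula over $BG$}\label{sec:Kunneth}

The purpose of this section is to prove the following result.

\begin{thm}\label{thm:cellular}
Let $k$ be perfect. Let $\fY$ be a stack over $BG$ which over $\kb$ is a finite disjoint
union of classifying stacks. Then $\fY$ is cellular.
\end{thm}

Let $G^0$ be the identity component of $G$ and put $G_2=G\times_{G/G^0}G$. This is an
open subgroup of $G\times G$. It acts transitively on $G^0$ by
$(g_1,g_2)w=g_2wg_1^{-1}$, and the stabilizer of the identity is the diagonal.

For a twisted stack $\fW$ over $BG_2$, we form $\fY\times_{BG}\fW$ using $\pr_1$ and
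regard it over $BG$ using $\pr_2$. Let $h(\fW)$ denote its module. For a $G_2$-space $Z$
we abbreviate $h([Z/G_2])$ to $h(Z)$. Thus
\[
h(G^0)=h_\fY .
\]
If $\fW$ is elementary over $BG_2$, then $\fY\times_{BG}\fW$ is elementary over $BG$. To
see this, let $L\to G_2$ have open image over $\kb$. Then $BH\times_{BG}BL$ is a finite
disjoint union of classifying stacks of groups which contain the kernel of $\pr_1$ on
$L$, and $\pr_2$ maps this kernel onto $G^0$. By Lemma~\ref{lem:Clifford}, it is
therefore enough to build $h(G^0)$ by cofibre sequences and retracts from the modules
$h(\fW)$ with $\fW$ elementary.

We first dispose of the unipotent radical $U$ of $G^0$.

\begin{lem}\label{lem:unip}
There is an equivalence $h(G^0)\simeq h(G^0/U)$.
\end{lem}
\begin{proof}
We claim that there are smooth connected normal subgroups
$1=U_0\subset\dots\subset U_m=U$ of $G$ such that each $U_{i+1}/U_i$ is a
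$G$-equivariant quotient of the additive group of a representation of $G$. Suppose that
$U_i\neq U$ has been constructed. As $k$ is perfect, $U/U_i$ contains a non-trivial
$G$-stable vector group $U'$. One takes the last non-trivial term of the descending
central series, and in characteristic $p$ its last non-trivial image under a power of
$p$.

By a theorem of McNinch \cite{McN}, a split unipotent group with an action of a
connected linear algebraic group over a perfect field has a stable filtration whose
quotients are vector groups with linear action. So $U'$ contains a non-zero
representation $V_0$ of $G^0$. On the induced representation $V$ of $G$, the formula
$f\mapsto\sum_{g\in G/G^0}g\cdot f(g)$ defines an equivariant homomorphism $V\to U'$
whose image contains $V_0$. We take this image for $U_{i+1}/U_i$. The claim follows.

We have $[(G^0/U_i)/G_2]=BL_i$, where $L_i=\{(g,ug)\mid u\in U_i\}\cong U_i\rtimes G$.
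Let $V\to Q=U_{i+1}/U_i$ be a surjection as in the claim and put
\[
L'=L_{i+1}\times_{Q\rtimes G}(V\rtimes G).
\]
This group acts transitively on $V$ by affine maps, with stabilizer $L_i$. Hence
$BL_i\to BL'$ is an affine bundle and $h(BL_i)\simeq h(BL')$.

On the other hand, $L'\to L_{i+1}$ is faithfully flat and its kernel is unipotent.
After any base change, pull-back along $BL'\to BL_{i+1}$ identifies coherent sheaves on
the target with those on the source on which the kernel acts trivially. A non-zero
module over a unipotent group scheme has non-zero invariants. So every coherent sheaf
on the source is a finite extension of pull-backs, and d\'evissage gives
$h(BL_{i+1})\simeq h(BL')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cellular}]
Put $\bar G=G/U$. We evaluate $h$ on stacks over $B\bar G_2$ by pulling them back to
$BG_2$, an operation which preserves elementary stacks. By Lemma~\ref{lem:unip}, we
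have to build $h(B\bar G)$ from elementary stacks.

Let $S$ be the simply connected cover of the derived group of $\bar G^0$. The
conjugation action of $\bar G$ lifts to $S$. The groups $\bar G(\kb)$ and
${\rm Gal}(\kb/k)$ together act through a finite group on the cocharacters of the radical
of $\bar G^0$. A finite stable set of generators gives a finite \'etale $\bar G$-scheme
$\Omega_0$ and an equivariant surjection from $Q=R_{\Omega_0/k}\Gm$ onto the radical.
Put $S'=S\times Q$ and let $\pi\colon S'\to\bar G^0$ be the resulting equivariant
surjection. Then
\[
L=S'\rtimes\bar G\longrightarrow\bar G_2,\qquad(s,g)\mapsto(g,\pi(s)g),
\]
is a surjective homomorphism, and $B\bar G=[S'/L]$ over $B\bar G_2$.

By \eqref{eqn:horo} and Lemma~\ref{lem:formal}, $h([S'/L])$ is a retract of
$h([\sT_{S'}/L])$. The simple coroots form a basis of the cocharacters of $T_S$. Hence
$T_{S'}=R_{\Omega/k}\Gm$ equivariantly, where $\Omega$ is the disjoint union of $\Omega_0$
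and the scheme of vertices of the Dynkin diagram. Lemma~\ref{lem:torus} reduces us to
the stacks
\[
\fW=[(\sB\times\sB\times\Omega')/L],
\]
where $\Omega'$ is a finite \'etale $L$-scheme.

The stack $\fE=[\Omega'/L]$ is elementary, and $\fW\to\fE$ is the flag bundle of a
twisted form of $S\times S$. Let $S_0$ be the split form of $S\times S$, let $\sB_0$ be
its flag variety and let $\Theta$ be its group of pinned automorphisms. Then
$\fW\to\fE$ is pulled back from $[\sB_0/\Aut(S_0)]$ along a map $\fE\to B\Aut(S_0)$. The
homomorphism $J=S_0\rtimes\Theta\to\Aut(S_0)$ is faithfully flat, and its kernel is the
centre of $S_0$. So $\fE'=\fE\times_{B\Aut(S_0)}BJ$ is again elementary, and
$\fE'\to\fE$ is a gerbe as in Lemma~\ref{lem:formal}(3). It follows that $h(\fW)$ is a
retract of $h(\fE'\times_{BJ}[\sB_0/J])$. By Proposition~\ref{prop:flag} and
Lemma~\ref{lem:formal}(4), this is the module of a finite \'etale cover of $\fE'$. Such
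a cover is elementary, which completes the proof.
\end{proof}

\section{The spectral sequence and its degeneration}\label{sec:SS}

In this section $k$ is perfect and $\phi\colon H\to G$ is fixed.
Theorem~\ref{thm:cellular} gives a spectral sequence whose $E^2$-terms are Tor groups
over the graded category $\pi_*\bA$. One argument will both identify these with Tor
groups over $\sA$ and prove the degeneration.

\subsection{Acyclic stacks}
Choose a resolution $P_\bullet\to\uR(H)$ by sums of representable modules,
$P_s=\bigoplus_i\Hom(-,A_{s,i})$. For a twisted stack $\fX$, the complex
$P_\bullet\otimes_\sA\uG_t(\fX)$ with its natural augmentation has the form
\[
C^t_\bullet(\fX)\colon\quad\cdots\to\bigoplus_i\bG_t(A_{1,i}*\fX)\to
\bigoplus_i\bG_t(A_{0,i}*\fX)\to\bG_t(BH*\fX)\to0 .
\]
All its maps are external products with fixed classes in $\bG_0$. We call $\fX$
{\sl acyclic} if this complex is exact for every $t$.

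Let $C$ be a separable $G_2$-algebra. We put
\[
\fX_C=(BG_2,C)\times_{\pr_2,BG}\fX,\qquad {}_C\fY=\fY\times_{BG,\pr_1}(BG_2,C).
\]
We regard $\fX_C$ over $BG$ by $\pr_1$ and ${}_C\fY$ over $BG$ by $\pr_2$. Then
$\fY*\fX_C={}_C\fY*\fX$.

\begin{lem}\label{lem:induced}
For all $\fX$ and $C$, the twisted stack $\fX_C$ is acyclic.
\end{lem}
\begin{proof}
For $A\in\sA$, the complex $C^0_\bullet(A)$ is the augmented resolution evaluated at
$A^{\op}$, so it is exact. By Lemma~\ref{lem:Clifford}, $C^0_\bullet(\fE)$ is a sum of
such complexes whenever $\fE$ is elementary. This applies to $\fE=(A^{\op})_C$. Hence
\[
D_\bullet\colon A\longmapsto C^0_\bullet\big((A^{\op})_C\big)
\]
is an exact complex of right $\sA$-modules.

Its terms are sums of the modules $\bG_0({}_C\fY*(-)^{\op})$, where $\fY$ is $BH$ or
some $A_{s,i}$. The underlying stack of ${}_C\fY$ is $B(H\times_{G/G^0}G)$ or $BG_2$, so
${}_C\fY$ is elementary. By Lemma~\ref{lem:Clifford}, the terms of $D_\bullet$ are
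projective and $D_\bullet\otimes_\sA\uG_t(\fX)=C^t_\bullet(\fX_C)$. An exact complex of
projectives which is bounded below is contractible. So this tensor product is exact.
\end{proof}

\begin{prop}\label{prop:acyclic}
If $X$ is a smooth proper $G$-space and $A\in\sA$, then $A*[X/G]$ is acyclic.
\end{prop}
\begin{proof}
Let $X_1$ and $X_2$ denote $X$ with $G_2$ acting through $\pr_1$ and $\pr_2$. We apply
Theorem~\ref{thm:cellular} and \eqref{eqn:edge} to the diagonal homomorphism
$G\to G_2$ and the $G_2$-space $X_1\times X_2$. Since $\sA(G_2)$ is additive, we get an
algebra $C\in\sA(G_2)$ and classes
\[
e\in\bG_0(BG,C^{\op}),\qquad\delta\in\bG_0([X_1\times X_2/G_2],C)
\]
such that
\begin{equation}\label{eqn:lift}
e\otimes_C\delta|_G=[\sO_\Delta]\quad\text{in }\bG_0([X\times X/G]).
\end{equation}
Consider the following morphisms over $BG$, where $BG_2$ maps to $BG$ by $\pr_1$:
\[
[X/G]\xleftarrow{\ p_1\ }[X_1\times X_2/G_2]\xrightarrow{\ p_2\ }[X_2/G_2]
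\xleftarrow{\ j\ }[X/G].
\]
Here $p_1$ and $j$ are flat and $p_2$ is proper. The class $\delta$ is a difference of
$C$-modules which are perfect over $\sO$, because $X$ is smooth. For every $\fY$ we
therefore have maps
\[
\bG_t(\fY*A*[X/G])\xrightarrow{\ \sigma\ }\bG_t(\fY*A*[X/G]_C)
\xrightarrow{\ \tau\ }\bG_t(\fY*A*[X/G]),
\]
given by $\sigma(y)=p_{2*}(p_1^*y\cdot\delta)$ and $\tau(z)=e\otimes_Cj^*z$. By flat base
change, $\tau\sigma$ is the transform with kernel \eqref{eqn:lift}, which is the
identity. Both maps commute with external products in the variable $\fY$. So
$C^t_\bullet(A*[X/G])$ is a retract of $C^t_\bullet(A*[X/G]_C)$. The latter is exact by
Lemma~\ref{lem:induced}, applied to the algebra $\pr_1^*A\otimes C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main-1}}
For any left $\bA$-module $\mathbf N$ with connective values, there is a convergent
spectral sequence
\[
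\Tor^{\pi_*\bA}_{s,t}(\pi_*h_{BH},\pi_*\mathbf N)\Rightarrow
\pi_{s+t}(h_{BH}\wedge^L_\bA\mathbf N).
\]
This is the construction of \cite[Theorem~IV.4.1]{EKMM}, with representable modules
in the role of free modules. Proposition~\ref{prop:acyclic} for $X=\Spec k$ says that
$P_\bullet\otimes_\sA\pi_*\bA$ is a projective resolution of the graded module
$\pi_*h_{BH}$. The spectral sequence thus takes the form
\begin{equation}\label{eqn:SS-N}
\Tor_s^{\sA}(\uR(H),\pi_t\mathbf N)\Rightarrow\pi_{s+t}(h_{BH}\wedge^L_\bA\mathbf N).
\end{equation}
For $\mathbf N=\bG(-*[X/G])$, the abutment is $\bG_*([X/H])$ by
Theorem~\ref{thm:cellular}. This gives \eqref{eqn:main}. Assertion (2) is
Proposition~\ref{prop:acyclic} for $A=k$.

We now prove (1). Let $r$ be the rank of $G$, and let $N$ be a left $\sA$-module,
regarded as an $\bA$-module concentrated in degree zero. We use the notation of
\S\ref{sec:Kunneth} with $\fY=BH$, and put $\Phi(Z)=h(Z)\wedge^L_\bA N$ for a
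$G_2$-space $Z$. By \eqref{eqn:SS-N},
\[
\Tor_s^\sA(\uR(H),N)=\pi_s\Phi(G^0).
\]
Let $S=G^0/U$. By Lemma~\ref{lem:unip} and \eqref{eqn:horo}, $\Phi(G^0)$ is a retract of
$\Phi(\sT_S)$. So it suffices to show that $\pi_s\Phi(\sT_S)=0$ for $s>r$.

Suppose first that $Z$ is a smooth proper $G_2$-space with finitely many geometric
orbits. Then $[Z/G_2]$ is cellular over $BG_2$, by Theorem~\ref{thm:cellular} and
localization. Applying \eqref{eqn:edge} to $[\sO_\Delta]$, we see that the identity of
$Z$ in $\sK(G_2)$ factors through a separable algebra $C$. So $h(Z)$ is a retract of
$h(BG_2,C)$, which is a sum of representable modules by Lemma~\ref{lem:Clifford}. Hence
$\Phi(Z)$ is concentrated in degree zero.

The groups $G_2(\kb)$ and ${\rm Gal}(\kb/k)$ together act on the cocharacters of $T_S$
through a finite group. By \cite{CHS} there is a smooth projective fan which is
invariant under this group. Let $\bar\sT\to\sB\times\sB$ be the toric bundle associated
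with this fan and the torsor $\sT_S$. Since $S\times S$ is transitive on $\sT_S$, its
geometric orbits in $\bar\sT$ are indexed by the cones, and their closures are smooth
and proper.

Let $\Omega$ be a finite \'etale $G_2$-scheme, with a map from $\Omega(\kb)$ to the set of
cones of codimension $m$ which is equivariant for $G_2(\kb)$ and ${\rm Gal}(\kb/k)$. Let
$O\subseteq Z\subseteq\Omega\times\bar\sT$ be the unions of the corresponding orbits and
of their closures. We show by induction on $m$ that $\pi_s\Phi(O)=0$ for $s>m$. The
boundary $Z\setminus O$ is empty if $m=0$. In general it is stratified by spaces of the
same kind as $O$ with smaller $m$, in which $\Omega$ is replaced by the scheme of pairs
of a point of $\Omega$ and a larger cone. So $\pi_s\Phi(Z\setminus O)=0$ for $s\ge m$. The
cofibre sequence $\Phi(Z\setminus O)\to\Phi(Z)\to\Phi(O)$ completes the induction. The
zero cone has $m=r$ and $O=\sT_S$. \qed

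\begin{exm}
Let $k=\kb$ and $G=PGL_2$. A separable $G$-algebra is a product of algebras $\End(V)$,
where $V$ is a representation of $SL_2$ with a central character. So $\sA(G)$-modules
are $\Z/2$-graded modules over $R(SL_2)=\Z[x]$, with $x$ odd. Take $H=1$ and $X=G$. Then
$\uR(H)$ and $\uG_0([X/G])$ both equal $\Z$ in each degree, with $x$ acting by $2$. We find
$\bK_0(PGL_2)=\Z^2/(2,-2)\cong\Z\oplus\Z/2$. The tensor product over $R(G)$ is only $\Z$.
\end{exm}

\begin{remk}\label{remk:sharp}
The bound in Theorem~\ref{thm:main-1}(1) is attained for $k=\kb$, $G=X=\Gm^r$ and $H=1$.
In this case $\sA(G)$-modules are $R(G)$-modules, and
$E^2_{r,0}=\Tor_r^{R(G)}(\Z,\Z)=\Z$.

If either hypothesis of the theorem is dropped, the edge map to $\bG_0([X/H])$ need not
be onto. If $G$ is not reduced, take $H=1$ and $X=G$. The image consists of classes of
vector bundles, and comparing generic lengths shows that it misses
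$[\sO_{G_{\rm red}}]$. If $k'/k$ is purely inseparable of degree $p$, take $G=1$,
$H=R_{k'/k}\Gm$ and $X=\Spec k'$. Over the separable closure of $k$ all separable
algebras split, and the only simple $H$-module of weight one for $\Gm\subset H$ has
dimension $p$. So the weight one part of any class in the image has dimension
divisible by $p$. But $H_{k'}$ has a character of weight one.
\end{remk}

\section{The spectral sequence over the representation ring}\label{sec:RG}

\subsection{Proof of Theorem~\ref{thm:main-2}(1)}
Let $L$ be a group whose simple modules $E$ are absolutely simple. For a coherent sheaf
$\sF$ on $BL\times\fX$, the map $\bigoplus_EE\otimes\Hom_L(E,\sF)\to\sF$ is the inclusion
of the $L$-socle. D\'evissage as in Lemma~\ref{lem:Clifford} gives, over any field,
\begin{equation}\label{eqn:trivial}
\textstyle\bigoplus_E\bG(\fX)\xrightarrow{\ \simeq\ }\bG(BL\times\fX),\qquad
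R(L)\otimes_\Z\bG_*(\fX)\cong\bG_*(BL\times\fX).
\end{equation}

Let $G/U$ be a pure inner form of the split group $S$, so that $B(G/U)\cong BS$. The
simple $G$-modules are those of $S$, so \eqref{eqn:trivial} holds for $L=G$ as well as
for $L=H$. We use the notation of \S\ref{sec:Kunneth} with $\fY=BH$. Here
$G_2=G\times G$, and we evaluate $h$ on $(S\times S)$-spaces by pulling back along
$BG_2\to B(S\times S)$.

We have $h_{BH}\simeq h(S)$. This is trivial if $U=1$, and otherwise $k$ is perfect and
Lemma~\ref{lem:unip} applies. By \eqref{eqn:horo}, $h(S)$ is a retract of $h(\sT_S)$. As
$T_S$ is split, Lemma~\ref{lem:torus} builds $h(\sT_S)$ from $h(\sB\times\sB)$. By
Proposition~\ref{prop:flag} for $S\times S$ and $\Theta=1$, this last module is a finite
sum of copies of $h(\Spec k)=h_{BH\times BG}$. By \eqref{eqn:trivial} it is a sum of copies
of $h_k$. So $BH$ is strictly cellular, which is the asserted weak equivalence.

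A free resolution of $R(H)$ over $R(G)$ is split as a complex of abelian groups. By
\eqref{eqn:trivial}, tensoring it with $\bK_*(k)$ gives a free resolution of $\bK_*(BH)$
over $\bK_*(BG)$. The spectral sequence of \cite[Theorem~IV.4.1]{EKMM} therefore takes the
form \eqref{eqn:main-2}.

Now let $X$ be smooth and proper. We apply what has been proved to the diagonal
$G\to G\times G$. Since $R(G\times G)\to R(G)$ is onto, $[\sO_\Delta]$ lifts to a class
$\delta\in\bK_0([X/G]\times[X/G])$. Let $p_1$ be the first projection of this product and
$p_2$ its proper map to $BG\times[X/G]$. Put $N=\bK_t([X/G])$. The map
\[
\sigma\colon N\to\bK_t(BG\times[X/G])=R(G)\otimes_\Z N,\qquad
\sigma(y)=p_{2*}(p_1^*y\cdot\delta),
\]
is $R(G)$-linear, with $R(G)$ acting on the first tensor factor. As in
Proposition~\ref{prop:acyclic}, it is a section of the restriction to the diagonal
subgroup, which is the multiplication map $R(G)\otimes_\Z N\to N$. Hence
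$\Tor_s^{R(G)}(R(H),N)$ is a summand of $\Tor^\Z_s(R(H),N)$. This vanishes for $s>0$,
since $R(H)$ is a free abelian group. The edge map is induced by pull-backs, so it is a
ring homomorphism. \qed

\subsection{Proof of Theorem~\ref{thm:main-2}(2)}
Let $k'/k$ be a finite Galois extension which splits $G^0/U$. First take $X=G_{k'}$, with
the translation action. The hypothesis shows that $\bK_0(G_{k'})$ is generated by
$[\sO]$. So $G$ is connected and $\Pic((G/U)_{k'})=\Pic(G_{k'})=0$. The Picard group of a
split reductive group is the cokernel of the map $M\to\Z^\Pi$ given by the simple
coroots. Its vanishing means that the fundamental group is torsion-free.

Next take $X=\Spec k'$. The hypothesis now concerns only representation rings, so we may
assume that $U=1$. Put $R=R(G)$ and $R'=R(G_{k'})=\Z[M]^W$, and let $I\subset R$ be the
augmentation ideal. We have $R\subseteq R'$, and the hypothesis gives $R'=\Z+IR'$. For a
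faithful representation $G\subseteq GL_n$, the ring $\Z[M]$ is finite over the noetherian
ring $R(GL_n)$. So $R'$ is finite over $R$. Nakayama's lemma for $R'/R$ gives an element
\[
a\in1+I\quad\text{with}\quad aR'\subseteq R .
\]
As $R'$ is a domain, the Galois group acts trivially on it. So it fixes all dominant
weights, and $G$ is an inner form of the split group $S$.

Let $Z$ be the centre of $S$. Let $\xi\in H^2_{\rm fppf}(k,Z)$ be the obstruction to
lifting an $S/Z$-torsor which defines $G$ to an $S$-torsor. A character $c$ of $Z$ gives a
class $\xi_c\in{\rm Br}(k)$, which is additive in $c$. The rings $R$ and $R'$ are graded
by the characters of $Z$. By Tits \cite{Ti}, a simple $G$-module with central character
$c$ becomes over $k'$ a sum of $n$ copies of one simple module, where $n$ is the index of
$\xi_c$. In particular,
\begin{equation}\label{eqn:Tits}
R_c\subseteq\ell R'\quad\text{if the prime $\ell$ divides the order of $\xi_c$.}
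\end{equation}

Suppose that $\xi\ne0$. Since $Z$ is diagonalizable, some $\xi_c$ has order divisible by a
prime $\ell$. As $a$ has dimension $1$, one of its homogeneous components $a_d$ has
dimension prime to $\ell$. By \eqref{eqn:Tits}, the order of $\xi_d$ is prime to $\ell$, and
so $\ell$ divides the order of $\xi_{c+d}$. Let $y\in R'_c$ be the class of a simple
module. Then $a_dy\in R_{c+d}\subseteq\ell R'$. This is impossible, since $a_d$ and $y$ are
non-zero in the domain $R'/\ell R'\subseteq\mathbb F_\ell[M]$. Thus $\xi=0$, and $G$ is a
pure inner form of $S$.

For the last assertion take $X=\Spec k'$, for any finite extension $k'$. By
\eqref{eqn:trivial}, the hypothesis says that $R(H)\to R(H_{k'})$ is onto. Distinct simple
$H$-modules have no common constituent over $k'$, so each of them must remain simple.
\qed

\subsection{Proof of Theorem~\ref{thm:main-3}}
If (a) holds, then $\bG_*([X/D])=R(D)\otimes_{R(G)}\bG_*([X/G])$ for all $D\subseteq T$.
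Since $R(T)\to R(D)$ is onto, (b) follows.

Assume (c) and put $N=\bG_t([X/G])$. Then $\Tor_s(-,N)=0$ for $s\ge2$. Hence
$\Tor_1(R(H),N)$ embeds in $\Tor_1(R(H)\otimes\Q,N)=\Tor_1(R(H),N\otimes\Q)=0$. This
gives (a).

Finally assume (b). By Proposition~\ref{prop:flag}, $R(T)=\bK_0([\sB/G])$ is free over
$R(G)$. So $\bG_t([X/T])=R(T)\otimes_{R(G)}\bG_t([X/G])$ by \eqref{eqn:main-2}, and it is
enough to prove (c) for $G=T$. Put $N=\bG_t([X/T])$.

Given $D\subseteq T$, choose a basis $\chi_1,\dots,\chi_n$ of the characters of $T/D$. Let
$D_i$ be the common kernel of $\chi_1,\dots,\chi_i$. Then $[X/D_i]$ is the complement of
the zero section in the line bundle on $[X/D_{i-1}]$ defined by $\chi_i$. By (b), the
localization sequence breaks up into exact sequences
\[
0\to\bG_t([X/D_{i-1}])\xrightarrow{1-\chi_i^{-1}}\bG_t([X/D_{i-1}])\to\bG_t([X/D_i])\to0 .
\]
The Koszul complex on the elements $1-\chi_i^{-1}$ resolves $R(D)$. It follows that
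$R(D)\otimes^L_{R(T)}N\simeq\bG_t([X/D])$.

Let $\fp\subset R(T)$ be a prime with residue field $\kappa$. Take for $D$ the common
kernel of all characters $\chi$ with $1-\chi\in\fp$. Then $\kappa$ is an $R(D)$-algebra.
Thomason's concentration theorem \cite[Th\'eor\`eme~2.1]{Th2} says that the inclusion of
the fixed locus $X^D$ induces an isomorphism on $D$-equivariant G-theory after
localization at $\fp$. Together with \eqref{eqn:trivial}, this gives
$\bG_t([X/D])_\fp\cong R(D)_\fp\otimes_\Z\bG_t(X^D)$. Therefore
\[
\Tor_s^{R(T)}(\kappa,N)\cong\Tor_s^{R(D)}\big(\kappa,\bG_t([X/D])\big)
\cong\Tor_s^\Z\big(\kappa,\bG_t(X^D)\big).
\]
This group is zero for $s\ge2$ and torsion for $s=1$.

The flat dimension $d$ of a non-zero $R(T)$-module $N'$ is finite, and $\Tor_d(-,N')$ is
left exact. This functor is non-zero on some $R(T)/\fp$, and hence on its fraction field.
Applying this to $N'=N$ and to $N'=N\otimes\Q$ proves (c). \qed

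\begin{remk}
Let $X$ be a smooth toric variety with dense torus $T$. Then
$\bK_t([X/T])\cong\bK_0([X/T])\otimes_\Z\bK_t(k)$ by \cite[\S6]{VV}. So (c) holds if
$\bK_0([X/T])$ is projective over $R(T)$, and we recover the degeneration statement of
\cite[Theorem~1.1]{JK}.
\end{remk}

\end{document}
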